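\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bG}{{\mathbb{G}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cU}{{\mathcal{U}}}

\begin{document}

\begin{abstract}
Larsen and Nguyen solved Waring's problem for a unipotent group $G$ over a
nonreal field $K$: given a generating set of morphisms $\A^1\to G$, each
element of $G(K)$ is a product of a fixed number of their values. We give a
short proof, which shows moreover that the arguments of the morphisms can be
chosen to depend polynomially on the element represented.

Their theorem for totally imaginary number rings then follows by clearing
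denominators, with no analytic number theory. The same proof gives their two
theorems on the easier Waring problem.
\end{abstract}

\title{A polynomial identity for the unipotent Waring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Hilbert \cite{Hilbert} answered Waring's question by showing that, for each
$d$, a bounded number of non-negative $d$th powers suffices to represent any
non-negative integer. His theorem was extended to values of polynomials by
Kamke \cite{Kamke} and to algebraic integers by Siegel \cite{Siegel}; for
general rings and fields, see \cite{Joly,Vaserstein,Ellison}. Larsen and
Nguyen \cite{LN} replaced the additive group by a unipotent group $G$, and the
$d$th power map by a generating set of morphisms $\A^1\to G$. They proved that
the products of a suitable fixed number of values make up all of $G(K)$ over a
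nonreal field $K$, and a subgroup of finite index over a totally imaginary
number ring. Related problems over $\Z$ have since been treated by Hu
\cite{Hu} for Heisenberg groups and by Ionescu, Magyar, Mirek, and Szarek
\cite{IMMS} for certain nilpotent groups of step two. We know of no proof of
the theorems of \cite{LN} other than the original one.

In this paper we derive those theorems from a single identity. If
$u\colon\A^m\to G$ has surjective differential at the origin, we show that
$$u(p_1(g))\cdots u(p_N(g))=u(0)^N g$$
for some polynomial maps $p_j\colon G\to\A^m$ vanishing at $g=1$. The model is
$$(1+t)^2+(1+it)^2=2+g,\qquad t=g/(2+2i).$$
The proof removes one central copy of $\bG_a$ at a time, and the only
computation at each step is to lower the degree of a polynomial in one
variable.

For comparison, the proof in \cite{LN} first solves simultaneous equations in
power sums to treat vector groups. It then uses commutators, together with a
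criterion for generation, to build a generating set for the derived group.
Over number rings the induction is run again, now with Siegel's theorem,
Hirsch numbers, and results on extensions of nilpotent groups. None of these
steps is needed here. Apart from textbook facts, we use only that $-1$ is a
sum of $d$th powers in a nonreal field, and we include a proof of this.

Several of our devices are borrowed. Bounding the number of summands by means
of a polynomial identity is the method of Wright \cite{Wright}, and it is
standard for sums of powers in rings \cite{Joly,Vaserstein}. Multiplying
rescaled copies of a curve so that unwanted coefficients cancel is done in the
proof of \cite[Proposition~3.4]{LN}, and it is familiar from Richardson
extrapolation and from Suzuki's product formulas \cite{Suzuki}.
Lemma~\ref{minus-one} is classical, and Lemma~\ref{coset} is a variant of
\cite[Lemma~4.2]{LN}.

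In \S2, we pass from a generating set to a morphism $u$ as above. The identity
and the theorem for fields are proved in \S3, and the theorem for number rings
is deduced in \S4. In \S5, we allow inverses and drop the hypothesis that the
field is nonreal. We make no attempt to keep the number of factors small, and,
like \cite{LN}, we leave aside the problem without inverses over formally real
fields.

\section{Generating morphisms}

All fields have characteristic $0$. We fix a field $K$ and a unipotent
algebraic group $G$ over $K$. Morphisms are morphisms of $K$-varieties and
need not respect group laws. A morphism between algebraic groups is
\emph{pointed} if it sends the identity to the identity; here $\A^m$ is
regarded as the group $\bG_a^m$.

We use the following standard facts \cite[IV, \S2]{DG}. The group $G$ is
smooth and geometrically irreducible. If it is non-trivial, it has a closed
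central subgroup $Z$ isomorphic over $K$ to $\bG_a$. The quotient $G/Z$ is
unipotent of smaller dimension, and $G\to G/Z$ has surjective differential at
every point.

As $G$ is irreducible, \cite[Definition~2.1]{LN} takes the following form.

\begin{defn}
Let $f_1,\ldots,f_n\colon\A^1\to G$ be morphisms, and let $X$ be the union of
the Zariski closures of their images. The set $\{f_1,\ldots,f_n\}$ is
\emph{generating} if, for some $m\ge1$, multiplication from the $m$-fold
product $X\times\cdots\times X$ to $G$ is dominant.
\end{defn}

This hypothesis enters only through the next lemma.

\begin{lem}
\label{submersion}
If $\{f_1,\ldots,f_n\}$ is generating, there are indices $i_1,\ldots,i_m$ and
integers $a_1,\ldots,a_m$ such that
\begin{equation}
\label{u}
u(x_1,\ldots,x_m):=f_{i_1}(a_1+x_1)\cdots f_{i_m}(a_m+x_m)
\end{equation}
has surjective differential at $0$.
\end{lem}

\begin{proof}
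The images of the finitely many morphisms $f_{i_1}(x_1)\cdots f_{i_m}(x_m)$
from $\A^m$ to $G$ have dense union. Since $G$ is irreducible, one of these
morphisms is dominant. By generic smoothness in characteristic $0$
\cite[III, 10.4 and 10.5]{Hartshorne}, its differential is surjective on a
non-empty open subset of $\A^m$. This subset meets the Zariski dense set
$\Z^m$.
\end{proof}

\section{Waring's problem over nonreal fields}

Following \cite{LN}, we call $K$ \emph{nonreal} when $-1$ is a sum of squares
in $K$. Our goal in this section is \cite[Theorem~3.2]{LN}:

\begin{thm}
\label{field}
Let $K$ be nonreal, let $G$ be unipotent over $K$, and let
$f_1,\ldots,f_n\colon\A^1\to G$ form a generating set. Put
$S=f_1(K)\cup\cdots\cup f_n(K)$. Then $S^M=G(K)$ for some $M\ge1$.
\end{thm}

Here $S^M$ is the set of products of exactly $M$ elements of $S$. We deduce
the theorem from the following identity.

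\begin{prop}
\label{identity}
Let $K$ be nonreal, let $G$ be unipotent over $K$, and let $u\colon\A^m\to G$
be a morphism with surjective differential at $0$. There exist $N\ge1$ and
pointed morphisms $p_1,\ldots,p_N\colon G\to\A^m$ such that
\begin{equation}
\label{main}
u(p_1(g))\cdots u(p_N(g))=u(0)^N g
\end{equation}
as morphisms $G\to G$.
\end{prop}

Granting this, take $u$ as in (\ref{u}). For $g\in G(K)$, the left side of
(\ref{main}) lies in $S^{mN}$, while the right side runs over $G(K)$. This
proves Theorem~\ref{field}.

The proposition requires two lemmas. The first is well known (see \cite{Joly}
or \cite[Theorem~2]{Ellison}). For completeness, we prove it by the convexity
argument behind Hilbert's identities \cite{Hilbert}.

\begin{lem}
\label{minus-one}
If $K$ is nonreal and $d\ge1$, then $-1$ is a sum of $d$th powers in $K$.
\end{lem}

\begin{proof}
Replacing $d$ by $2d$, we may assume $d$ is even. Write
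$1+b_2^2+\cdots+b_h^2=0$ with $b_j\in K$. In the space of real forms of degree
$d$ in $x_1,\ldots,x_h$, put
$$F_a=(a_1x_1+\cdots+a_hx_h)^d\quad(a\in\R^h),\qquad
Q=(x_1^2+\cdots+x_h^2)^{d/2},$$
and let $C$ be the convex cone generated by the $F_a$ with $a\in\Q^h$. By
rotation invariance, the average of $F_a$ over the unit sphere is a positive
multiple of $Q$.

We claim that $Q$ is an interior point of $C$. Otherwise, some linear
functional $\lambda\ne0$ is non-negative on $C$ and has $\lambda(Q)\le0$. The
homogeneous polynomial $a\mapsto\lambda(F_a)$ is then non-negative on $\Q^h$,
hence on $\R^h$, and has average $\le0$ on the sphere, so it is zero. Its
coefficients are non-zero multiples of the values of $\lambda$ on the
monomials, so $\lambda=0$, a contradiction.

Thus $Q-\epsilon x_1^d\in C$ for some rational $\epsilon>0$. By
Carath\'eodory's theorem, this form is a non-negative combination of linearly
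independent $F_a$ with $a\in\Q^h$. All these forms are rational, so the
coefficients are rational too. Clearing denominators, we find positive
integers $A$ and $B$ such that $AQ-Bx_1^d$ is a sum of forms $F_a$ with
$a\in\Q^h$. Evaluation at $(1,b_2,\ldots,b_h)$ shows that $-B$ is a sum of
$d$th powers in $K$. Now add $B-1$ copies of $1^d$.
\end{proof}

The alternative hypothesis $P=-P$ in the second lemma is for use in \S5.

\begin{lem}
\label{linear}
Let $P\subseteq tK[t]$ be closed under addition and under the substitutions
$t\mapsto at$, $a\in K$, and suppose that $q'(0)\ne0$ for some $q\in P$. If
$K$ is nonreal, or if $P=-P$, then $t\in P$.
\end{lem}

\begin{proof}
Among the $q\in P$ with $q'(0)\ne0$, choose one of least degree $d$. There is
an $r\in P$ whose leading term is the negative of that of $q$. Indeed, if
$P=-P$, take $r=-q$; if $K$ is nonreal, write $-1=\sum_j b_j^d$ and take
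$r(t)=\sum_j q(b_jt)$. The polynomials
$$q(t)+r(t)\qquad\text{and}\qquad q(2t)+2^d r(t)$$
lie in $P$ and have degree less than $d$. By minimality,
$$q'(0)+r'(0)=0=2q'(0)+2^d r'(0).$$
Hence $(2^d-2)q'(0)=0$, so $d=1$. Rescaling $q$ gives $t\in P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{identity}]
For $Y=\bG_a$ or $Y=G$, call a morphism $Y\to G$ a \emph{word} if it has the
form $y\mapsto u(p_1(y))\cdots u(p_N(y))$, where $N\ge1$ and the
$p_j\colon Y\to\A^m$ are pointed. A product of words is a word, and
substituting a pointed morphism into a word gives a word. It suffices to show
that some left translation of $G$ is a word, since setting $g=1$ then
identifies the constant in (\ref{main}).

We argue by induction on $\dim G$, the case of the trivial group being clear.
Let $z\colon\bG_a\to Z$ be an isomorphism onto a closed central subgroup of
$G$, and let $\pi\colon G\to G/Z$ be the quotient map. The induction
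hypothesis for $\pi\circ u$ provides pointed morphisms
$\bar p_1,\ldots,\bar p_L\colon G/Z\to\A^m$ such that the word
$$s(g):=u(\bar p_1(\pi(g)))\cdots u(\bar p_L(\pi(g)))$$
satisfies $\pi(s(g))=\pi(s(1)g)$. There is therefore a morphism
$\phi\colon G\to\bG_a$ with
\begin{equation}
\label{error}
z(\phi(g))\,s(g)=s(1)\,g.
\end{equation}
Since $s$ is constant on $Z$, we have $\phi(z(t))=t$. In particular, $\phi$ is
pointed.

Let $P$ be the set of $q\in tK[t]$ such that $t\mapsto\gamma z(q(t))$ is a
word for some $\gamma\in G(K)$. This set is closed under the substitutions
$t\mapsto at$ and, because $Z$ is central, under addition.

The pointed morphism $x\mapsto u(0)u(x)^{-1}$ has surjective differential at
$0$. We can thus choose $v\in K^m$ so that the pointed curve
$c(t):=u(0)u(tv)^{-1}$ has the same tangent vector as $z(t)$ at $t=0$. By
(\ref{error}),
$$s(c(t))\,u(tv)=s(1)\,u(0)\,z\bigl(-\phi(c(t))\bigr).$$
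The left side is a word, so $q:=-\phi\circ c$ belongs to $P$. By the chain
rule, $q'(0)=-(\phi\circ z)'(0)=-1$.

Lemma~\ref{linear} now gives $t\in P$; that is, $\gamma z(t)$ is a word for
some $\gamma\in G(K)$. Substituting $t=\phi(g)$ and multiplying by $s(g)$, we
see from (\ref{error}) that
$$\gamma z(\phi(g))\,s(g)=\gamma s(1)\,g$$
is a word, as required.
\end{proof}

\section{Waring's problem over totally imaginary number rings}

Let $\cO$ be the ring of integers of a number field $K$, and let $\cU_k$ be
the $\cO$-group scheme of upper unitriangular matrices of size $k$. Let $\cG$
be a closed subgroup scheme of $\cU_k$, with generic fiber $G$. We call a set
of $\cO$-morphisms $\A^1\to\cG$ generating when the induced set of morphisms
to $G$ is generating. The following is \cite[Theorem~4.1]{LN}.

\begin{thm}
\label{ring}
Let $K$ be totally imaginary, and let $f_1,\ldots,f_n\colon\A^1\to\cG$ form a
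generating set of $\cO$-morphisms. Put $S=f_1(\cO)\cup\cdots\cup f_n(\cO)$.
Then $S^M$ is a finite index subgroup of $\cG(\cO)$ for some $M\ge1$.
\end{thm}

We need one observation about abstract groups.

\begin{lem}
\label{coset}
If a subset $T$ of a group $\Gamma$ contains a coset of a normal subgroup
$\Delta$ of finite index, then some power of $T$ is a subgroup of finite index
in $\Gamma$.
\end{lem}

\begin{proof}
Replacing $T$ by $T^{[\Gamma:\Delta]}$, we may assume $\Delta\subseteq T$. The
images of $T,T^2,\ldots$ in the finite group $\Gamma/\Delta$ then increase.
They stabilize at a set closed under multiplication, hence at a subgroup
$H/\Delta$. For large $j$, we have $H=T^j\Delta\subseteq T^{j+1}\subseteq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
The field $K$ has no real embedding, hence no ordering, so it is nonreal by
the Artin--Schreier theorem. Take $u$ as in (\ref{u}) and $p_1,\ldots,p_N$ as
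in Proposition~\ref{identity}. Since $a_1,\ldots,a_m$ are integers,
$u(\cO^m)\subseteq S^m$.

As $G$ is closed in $(\cU_k)_K$, each coordinate of each $p_j(g)$ is given by
a polynomial over $K$ in the entries of $g$ above the diagonal. These
polynomials have no constant term, because $p_j(1)=0$. Choose a positive
integer $D$ which multiplies all their coefficients into $\cO$, and let
$$\Delta=\ker\bigl(\cG(\cO)\to\cU_k(\cO/D\cO)\bigr).$$
This is a normal subgroup of finite index in $\cG(\cO)$, and
$p_j(\Delta)\subseteq\cO^m$ for all $j$. By (\ref{main}), $S^{mN}$ contains
the coset $u(0)^N\Delta$, and Lemma~\ref{coset} finishes the proof.
\end{proof}

\section{The easier Waring problem}

When inverses are allowed, formally real fields need not be excluded. The next
two statements are \cite[Theorems~5.1 and~5.2]{LN}.

\begin{thm}
\label{easier-field}
Let $K$ be any field of characteristic $0$, and let $G$, the $f_i$, and $S$ be
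otherwise as in Theorem~\ref{field}. Then $(S\cup S^{-1})^M=G(K)$ for some
$M\ge1$.
\end{thm}

\begin{thm}
\label{easier-ring}
Let $K$ be any number field, and let $\cG$, the $f_i$, and $S$ be otherwise as
in Theorem~\ref{ring}. Then $(S\cup S^{-1})^M$ is a finite index subgroup of
$\cG(\cO)$ for some $M\ge1$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{easier-field} and~\ref{easier-ring}]
In the proof of Proposition~\ref{identity}, allow each factor of a word to
carry an exponent $\pm1$. The inverse of a word is now a word, and
$$(\gamma z(q(t)))^{-1}=\gamma^{-1}z(-q(t)),$$
so $P=-P$. Thus Lemma~\ref{linear} applies whether or not $K$ is nonreal, and
that hypothesis was used nowhere else. The induction therefore yields pointed
morphisms $p_j$ and signs $e_j$ such that
$$u(p_1(g))^{e_1}\cdots u(p_N(g))^{e_N}=\gamma g,\qquad
\gamma=u(0)^{e_1+\cdots+e_N}.$$

Take $u$ as in (\ref{u}). In the field case, the identity shows that
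$(S\cup S^{-1})^{mN}$ contains $\gamma G(K)=G(K)$. In the ring case, it shows
that $(S\cup S^{-1})^{mN}$ contains $\gamma\Delta$, with $\Delta$ chosen as in
the proof of Theorem~\ref{ring}, and Lemma~\ref{coset} applies.
\end{proof}

\end{document}
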